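\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}_p}
\newcommand{\h}{\mathfrak{h}^1}
\newcommand{\hh}{\hat{\mathfrak{h}}^1}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
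\newcommand{\zt}{\hat{\zeta}}
\newcommand{\zm}{\hat{\zeta}^{\mathfrak{m}}}
\newcommand{\grt}{\mathfrak{grt}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[An asymptotic addition theorem]{An asymptotic addition theorem for\\ weighted finite multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosen's asymptotic duality theorem is a family of $p$-adic series identities for multiple harmonic sums. We show that it is the two-letter case of an identity in three non-commuting letters, which we call the \emph{asymptotic addition theorem}. The identity has integer coefficients, holds for every prime, and has an elementary proof. We prove that its coefficients span an ideal whose quotient is the completed coordinate ring of the graded Grothendieck--Teichm\"uller group. By the recently proved Deligne--Drinfeld conjecture, they therefore span all motivic asymptotic relations. Under the dimension conjecture for finite multiple zeta values they span all asymptotic relations. We also prove that the reversal and duality theorems do not suffice: modulo $p^n$, the number of generators they miss is positive for $n\geq 8$ and grows exponentially with $n$.
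\end{abstract}
\maketitle

\section{Introduction}
Wolstenholme showed in 1862 that $p^2$ divides the numerator of $1+\frac12+\ldots+\frac1{p-1}$ when $p\geq5$ is prime. Behind this congruence is an exact identity. Replacing $n$ by $p-n$ and expanding a geometric series, one finds that
\begin{equation}\label{eqwol}
2\sum_{n<p}\frac pn+\sum_{n<p}\frac{p^2}{n^2}+\sum_{n<p}\frac{p^3}{n^3}+\ldots=0
\end{equation}
in $\Z_p$, for every prime $p$. Nested sums satisfy many identities of this kind. This paper gives one formula that accounts for all of those expected to hold.

\subsection{Weighted congruences and asymptotic relations}
For a composition $\bs=(s_1,\ldots,s_k)$, of weight $w(\bs)=s_1+\ldots+s_k$, put
\[
H_{p-1}(\bs):=\sum_{p>n_1>\ldots>n_k\geq1}\frac1{n_1^{s_1}\cdots n_k^{s_k}},\qquad H_{p-1}(\varnothing):=1.
\]
Given rational numbers $\alpha_\bs$ independent of $p$, Rosen \cite{Ros15} calls
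\begin{equation}\label{eqwc}
\sum_{w(\bs)<n}\alpha_\bs\,p^{w(\bs)}H_{p-1}(\bs)\equiv0\pmod{p^n}
\end{equation}
a \emph{weighted congruence} if it is true for all large $p$. If this is so for every $n$, the untruncated formal sum is an \emph{asymptotic relation}. The main results of \cite{Ros15} are two families of such relations, the asymptotic reversal theorem and the asymptotic duality theorem. The second extends Hoffman's mod $p$ duality \cite{Hof15}. Rosen conjectured that each weighted congruence is the truncation of an asymptotic relation, and he posed the following problem (Questions 4 and 4$'$ in the preprint version of \cite{Ros15}).

\begin{ques}
Find a sequence of asymptotic relations, tending to zero, which generates all of them as a closed ideal.
\end{ques}

\subsection{Motivic relations}
There is a precise expectation of what this ideal is. A formula conjectured by Akagi, Hirose and Yasuda and proved by Jarossay \cite{Jar15} writes $p^{w(\bs)}H_{p-1}(\bs)$ as a series of $p$-adic multiple zeta values. A weighted congruence or asymptotic relation is \emph{motivic} if it remains true when these are replaced by motivic multiple zeta values modulo $\zeta(2)$; see \cite{Ros19} and Sec.~\ref{ssmot}. Define integers $c_k$ by
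\[
\sum_{k\geq0}c_kt^k=\frac{1-t^2}{1-t^2-t^3}=1+t^3+t^5+t^6+t^7+2t^8+\ldots.
\]
The \emph{dimension conjecture} of Zagier and Zhao says that the finite multiple zeta values $(H_{p-1}(\bs)\bmod p)_p$ of weight $k$ span a space of dimension $c_k$ over $\Q$. It implies that all relations are motivic.

\subsection{Results}
Let $X,Y,A,B$ be non-commuting letters, and form the series
\[
\bH(X,Y):=\sum_\bs p^{w(\bs)}H_{p-1}(\bs)\,X^{s_1-1}Y\cdots X^{s_k-1}Y.
\]
Let $D_0$, $D_1$ be the derivations that kill $X$ and satisfy
\begin{equation}\label{eqD}
D_0A=[X-B,A],\quad D_0B=0,\qquad D_1A=[A,B],\quad D_1B=[B,A].
\end{equation}
In Sec.~\ref{secadd} we prove the asymptotic addition theorem (Theorem \ref{thadd}): for every prime $p$,
\begin{equation}\label{eqadd}
(A+B)\,\bH(X,A+B)\equiv A\,\bH(X,A)+\bH(D_0,D_1)\big(B\,\bH(X,B)\big).
\end{equation}
Here $\equiv$ means that an $X$ at the start of a word is replaced by $1$, and an $X$ at the end by $0$. The coefficient of each word in \eqref{eqadd} is an asymptotic relation with integer coefficients. The word $AB$ gives \eqref{eqwol}. Setting $A+B=X$ gives exactly the asymptotic duality theorem.

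In Sec.~\ref{seccomp} we prove our main result (Theorem \ref{thcomp}): \emph{the motivic asymptotic relations are precisely the linear combinations of the coefficients of \eqref{eqadd}}, infinite combinations being allowed. One does not even need to multiply these coefficients by other harmonic sums. It follows that every motivic weighted congruence is the truncation of a series with bounded denominators which converges to $0$ in $\Q_p$ for every $p$. This answers the Question for motivic relations. The further statement that \eqref{eqadd} gives \emph{all} weighted congruences is equivalent to the dimension conjecture (Corollary \ref{cordim}), which we do not prove.

In Sec.~\ref{seclow} we show that the third letter is needed (Theorem \ref{thgap}). The ideal generated by the reversal and duality relations is too small from the modulus $p^8$ on, and no finite set of further relations completes it.

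\subsection{Recent related work}
Several families of relations have been found since \cite{Ros15}. They include the $p$-adic shuffle relation of Seki and Jarossay (see \cite{OSY21}), Seki's duality for star sums and finite polylogarithms \cite{Sek19}, the Ohno-type identities of Seki and Yamamoto \cite{SY20}, another lift of Hoffman's duality by Maesaka, Seki and Watanabe \cite{MSW24}, and $q$-analogues \cite{TT23,Ish26}. We know of no proof in the literature that these families give all motivic relations.

The closest result is Seki's \cite{Sek26a,Sek26b}. He constructs a space of relations of the conjectured size modulo each $p^n$, and deduces Rosen's lifting conjecture from the dimension conjecture. His relations are the output of an algorithm, which inverts a rational matrix in each weight. Their proof uses Deligne's $p$-adic associator and Jarossay's formula. The relations \eqref{eqadd} are given in closed form, are integral, hold at every prime, and are proved without $p$-adic integration.

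Jarossay \cite{Jar14} obtained relations for weighted harmonic sums from Taylor coefficients of multiple polylogarithms on $\mathcal M_{0,4}$ and $\mathcal M_{0,5}$. He conjectured that the spaces $\mathcal M_{0,n}$, together with reversal, yield all relations in this way (\cite{Jar16}, Conjecture 5.7). Our proof of \eqref{eqadd} is of this type, and uses one differential equation on $\mathcal M_{0,5}$. The idea of comparing the degenerations of a moving singularity is that of Drinfeld's pentagon \cite{Dri91} and of the confluence relations of Hirose and Sato \cite{HS19}. The completeness proof uses the cyclic words of Drinfeld \cite{Dri91} and Kontsevich \cite{Kon93}, and a form of the pentagon due to Alekseev, Enriquez and Torossian \cite{AT12,AET10}.

\section{Algebraic framework}

\subsection{Hoffman's algebra and its dual}
The space $\h=\Q+\Q\langle x,y\rangle y$ has the basis $z_\bs=x^{s_1-1}y\cdots x^{s_k-1}y$. We give it the harmonic product $*$, which is obtained by identifying $z_\bs$ with the quasi-symmetric function $\sum_{n_1>\ldots>n_k\geq1}q_{n_1}^{s_1}\cdots q_{n_k}^{s_k}$. Let $\hh$ be the completion by weight, and $\I_n\subset\hh$ the ideal of series having no terms of weight less than $n$. In the notation of \cite{Ros15}, $\ker(\zt_n)$ is the ideal of those $\sum\alpha_\bs z_\bs$ for which \eqref{eqwc} is a weighted congruence, and $\ker(\zt)=\bigcap_n\ker(\zt_n)$ is the ideal of asymptotic relations.

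We regard $x,y$ as the basis dual to $X,Y$, and put
\[
\cU=\Q\langle X,Y\rangle,\qquad\cV=\Q\langle X,A,B\rangle,\qquad\cW=\Q+\cU Y,\qquad C=X-A-B.
\]
The algebra $\cW$ is free on the elements $Y_n=X^{n-1}Y$, $n\geq 1$. We set $Y_0=1$ and $Y_\bs=Y_{s_1}\cdots Y_{s_k}$. Then $\cW$ is the continuous dual of $\hh$, and $*$ is dual to the multiplicative coproduct $\Delta Y_n=\sum_{i+j=n}Y_i\otimes Y_j$. The word \emph{primitive} always refers to $\Delta$. The series
\[
\bZ(X,Y):=\sum_\bs z_\bs Y_\bs,
\]
with coefficients in the commutative ring $(\hh,*)$, satisfies $\Delta\bZ=\bZ\otimes\bZ$.

We write $\equiv$ for congruence modulo $(X-1)\cV+\cV X$ and $\equiv_0$ for congruence modulo $X\cV+\cV X$, and likewise in $\cU$. A word is \emph{reduced} if it is non-empty and neither begins nor ends with $X$. The reduced words form a basis of each quotient. In $\cU$ they are the words $YY_\bs$. We put $M=\cV/((X-1)\cV+\cV X)$. A derivation that kills $X$ acts on these quotients, and $\ad X$ acts on $M$ as the identity.

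\subsection{Reversal and duality}
Let $\alpha\mapsto\alpha^\vee$ be the substitution $x\mapsto x+y$, $y\mapsto-y$, and put $\kappa=1-y+y^2-\ldots$. Rosen's two theorems (\cite{Ros15}, Sec.~4) say that $\ker(\zt)$ contains the elements
\begin{gather}
z_\bs-(-1)^{w(\bs)}\sum_{r_1,\ldots,r_k\geq0}\ \prod_{j=1}^k\binom{s_j+r_j-1}{r_j}\,z_{(s_k+r_k,\ldots,s_1+r_1)},\label{eqrev}\\
(1+y)(\kappa*z_\bs)-z_\bs^\vee.\label{eqdual}
\end{gather}
Let $J_0$ be the closed ideal they generate. To express them by generating series, let $\sigma$ be the automorphism $X\mapsto X$, $Y\mapsto X-Y$ of $\cU$, and let $\theta$ be the anti-automorphism $X\mapsto1-X$, $Y\mapsto-Y$. Both respect $\equiv$.

\begin{lemma}\label{lemgen}
The elements \eqref{eqrev} are the coefficients of $Y\bZ+\theta(Y\bZ)$. The elements \eqref{eqdual} are the coefficients of $\kappa Y\bZ+\sigma(Y\bZ)$ in a suitable basis of $\cU/((X-1)\cU+\cU X)$.
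\end{lemma}
\begin{proof}
The first claim is the binomial theorem. For the second, define a locally nilpotent operator $\nu$ on $\cW$ by $\nu(1)=0$ and $\nu(Y_nF)=F$ for $n\geq1$, so that $XF\equiv Y\nu(F)$. The transpose of $\sigma$ is $\alpha\mapsto\alpha^\vee$, so $\sigma(\bZ)$ agrees with $\bZ^\vee=\sum z_\bs^\vee Y_\bs$ modulo $\cU X$. Hence
\[
\kappa Y\bZ+\sigma(Y\bZ)\equiv Y\big(\kappa\bZ-(1-\nu)\bZ^\vee\big).
\]
In the basis $Y(1-\nu)(Y_\bs)$ the coefficients are $\kappa*(\sum_\bt z_\bt z_\bs)-z_\bs^\vee$. As a quasi-symmetric function $\kappa=\prod_m(1-q_m)$. So both $\kappa*\sum_\bt z_\bt z_\bs$ and $(1+y)(\kappa*z_\bs)$ are obtained from $z_\bs$ by multiplying each monomial $q_{n_1}^{s_1}\cdots q_{n_k}^{s_k}$ by $\prod_{m\leq n_1}(1-q_m)$, where $n_1=0$ if $\bs=\varnothing$.
\end{proof}

\subsection{The motivic map}\label{ssmot}
The Lie algebra $\mathfrak t_4$ has generators $t_{ij}=t_{ji}$, $1\leq i\neq j\leq4$, and relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. The elements $t_{14},t_{24},t_{34}$ freely generate a subalgebra which is an ideal, and we identify them with $A,B,C$. On $\cV$ we then have
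\begin{equation}\label{eqt}
\ad t_{12}=D_1,\qquad\ad t_{13}=-D_0,\qquad\ad t_{23}=D_0-D_1-\ad X.
\end{equation}
Drinfeld's group $\mathrm{GRT}_1$ (\cite{Dri91}, \S5) consists of the exponentials $\Phi$ of Lie series in two letters, without linear term, such that
\begin{gather}
\Phi(e_1,e_2)\Phi(e_2,e_1)=1,\qquad\Phi(e_3,e_1)\Phi(e_2,e_3)\Phi(e_1,e_2)=1,\label{G1}\\
e_1+\Phi(e_1,e_2)^{-1}e_2\Phi(e_1,e_2)+\Phi(e_1,e_3)^{-1}e_3\Phi(e_1,e_3)=0\label{G2}
\end{gather}
for $e_1+e_2+e_3=0$, and
\begin{equation}\label{G3}
\Phi(t_{12},t_{23}+t_{24})\,\Phi(-X,C)=\Phi(-B-C,C)\,\Phi(-X,B+C)\,\Phi(t_{12},t_{23}).
\end{equation}
In the usual form of the pentagon equation \eqref{G3}, the three middle factors have first arguments $t_{13}+t_{23}$, $t_{23}$ and $t_{12}+t_{13}$. Each differs from ours by an element commuting with both arguments, which does not change the factor.

The group is pro-unipotent, so its coordinate ring $\cO$ is a polynomial algebra, graded by weight. We write $\grt_n$ for the degree $n$ part of its Lie algebra. This is the space of Lie polynomials $\psi$ of degree $n$ such that $1+\epsilon\psi$ is a point of $\mathrm{GRT}_1$ over $\Q[\epsilon]/(\epsilon^2)$.

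\begin{definition}
Let $\Phi\in\mathrm{GRT}_1(\cO)$ be the universal element, and put
\[
\gamma(X,Y):=\Phi(-X,Y)^{-1}\,Y\,\Phi(-X,Y).
\]
The continuous linear map $\zm:\hh\to\hat\cO$ is defined by $\gamma\equiv\sum_\bs\zm(z_\bs)\,YY_\bs$. We call $\alpha\in\hh$ a \emph{motivic asymptotic relation} if $\zm(\alpha)=0$, and a \emph{motivic weighted congruence} modulo $p^n$ if $\zm(\alpha)$ has no terms of weight less than $n$.
\end{definition}

Write $\zeta^{\mathfrak m}(\bs)$ for the coefficient of $Y_\bs$ in $\Phi(-X,Y)$. Then $\zm(z_\bs)$ equals
\[
\sum_{i=0}^k(-1)^{s_1+\ldots+s_i}\!\!\sum_{r_1,\ldots,r_i\geq0}\ \prod_{j=1}^i\binom{s_j+r_j-1}{r_j}\zeta^{\mathfrak m}(s_i+r_i,\ldots,s_1+r_1)\,\zeta^{\mathfrak m}(s_{i+1},\ldots,s_k),
\]
which is the series in Jarossay's formula. The terminology is justified as follows. The algebra of motivic multiple zeta values modulo $\zeta(2)$ is a quotient of $\cO$, and has dimension $c_k$ in weight $k$ by Brown's theorem \cite{Bro12}. The Deligne--Drinfeld conjecture, proved in \cite{OAI26} (see also \cite{Wil26}), states that $\bigoplus_n\grt_n$ is free on one generator in each odd degree at least $3$. So $\dim\cO_k=c_k$, and the two algebras coincide. Theorems \ref{thadd} and \ref{thcomp}, as stated below, do not depend on these two results.

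\section{The asymptotic addition theorem}\label{secadd}

\subsection{Statement and proof}
\begin{definition}
For a series $F$ in the words $Y_\bs$, with coefficients in a commutative ring, let $\cE(F)$ be the class modulo $\equiv$ of
\[
(A+B)\,F(X,A+B)-A\,F(X,A)-F(D_0,D_1)\big(B\,F(X,B)\big).
\]
For a reduced word $u$ in $X,A,B$, the \emph{addition relation} $\rho_u\in\hh$ is the coefficient of $u$ in $\cE(\bZ)$. We let $J$ be the set of all sums $\sum_ub_u\rho_u$, finite or infinite, with $b_u\in\Q$.
\end{definition}

Before reduction, the weight $n$ part of $\cE(\bZ)$ involves only words of length $n+1$. So if $u$ has length $\ell(u)$, then $\rho_u\in\I_{\ell(u)-1}$, and the sums defining $J$ converge. The coefficients of $\rho_u$ are integers. For example,
\[
\rho_{AB}=z_{(1)}+\sum_{s\geq1}z_{(s)},\qquad\rho_{BAB}=-z_{(2)}-\sum_{s\geq1}\big(z_{(1,s)}+z_{(s+1)}\big).
\]

\begin{theorem}[Asymptotic Addition Theorem]\label{thadd}
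For every prime $p$ we have $\cE(\bH)=0$. That is, the substitution $z_\bs\mapsto p^{w(\bs)}H_{p-1}(\bs)$ turns each $\rho_u$ into a series that converges to $0$ in $\Z_p$. In particular $J\subset\ker(\zt)$.
\end{theorem}
\begin{proof}
In this proof we take coefficients in $\Z/(p^N)$, with $N$ arbitrary. Suppose that operators $U_0,U_1$ and vectors $v_0,\ldots,v_{p-1}$ satisfy $(n-pU_0)v_n=pU_1(v_0+\ldots+v_{n-1})$ for $0<n<p$. Each partial sum is then obtained from the previous one by applying $1+\sum_{s\geq1}(p/n)^sU_0^{s-1}U_1$, so
\begin{equation}\label{eqrec}
v_0+\ldots+v_{p-1}=\bH(U_0,U_1)\,v_0.
\end{equation}

Define polynomials $F_n(\lambda)$ of degree at most $n$, with coefficients in $\cV/\cV X$, by
\[
F_0=1,\qquad(n-pX)F_n=p\sum_{m<n}(\lambda^{n-m}A+B)F_m\quad(0<n<p),
\]
and put
\[
R(\lambda)=\sum_{m<p}(\lambda^{p-m}A+B)F_m=\sum_{n=0}^pR_n\lambda^n.
\]
Apply \eqref{eqrec} to $v_n=F_n(0)$, to the coefficient of $\lambda^n$ in $F_n$, and to $F_n(1)$. This gives
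\[
R_0=B\,\bH(X,B),\qquad R_p=A\,\bH(X,A),\qquad R(1)=(A+B)\,\bH(X,A+B).
\]
Let $D=D_0/\lambda+D_1/(1-\lambda)$ and $\cL=\partial_\lambda-pD$, acting on Laurent series in $\lambda$. We claim that $\cL R\equiv0$. The claim says that $(n-pD_0)R_n\equiv pD_1(R_0+\ldots+R_{n-1})$. A fourth use of \eqref{eqrec} then gives $R(1)-R_p\equiv\bH(D_0,D_1)R_0$, which is \eqref{eqadd}.

To prove the claim, put $F=\sum_{n<p}F_nt^n$, $\cT=t\partial_t-pX$, and
\[
P=\frac{\lambda t}{1-\lambda t}A+\frac t{1-t}B,\qquad Q=\frac t{1-\lambda t}A.
\]
Then $\cT F-pPF$ is divisible by $t^p$, and $R$ is the coefficient of $t^p$ in $PF$. We have $\partial_\lambda P=t\partial_tQ$, and \eqref{eqD} gives
\[
DP=\frac{t}{1-\lambda t}\Big([X-B,A]+\frac{[B,A]}{1-t}\Big)=[X+P,Q].
\]
With $G=\cL F-pQF$, these two identities and the Leibniz rule give
\begin{equation}\label{eqflat}
\cL(PF)-\cT(QF)=PG-Q(\cT F-pPF).
\end{equation}
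Multiply by $p$ and use that $\cL$ commutes with $\cT$. We find that $\cT G-pPG$ is divisible by $t^p$. Now $G$ and $P$ have no constant term, and $n-pX$ is invertible for $0<n<p$. By induction, $G$ is divisible by $t^p$. So the right side of \eqref{eqflat} is divisible by $t^{p+1}$. The operator $\cT$ multiplies the coefficient of $t^p$ by $p(1-X)$, and therefore $\cL R\equiv0$.
\end{proof}

\subsection{Duality as a special case}\label{ssdual}
The derivations $D_0,D_1$ preserve the ideal generated by $C$. Identify the quotient with $\cU$ by $A\mapsto X-Y$, $B\mapsto Y$. There $D_0$ becomes $0$ and $D_1$ becomes $-\ad X$. Modulo $\equiv$, the operator $\bZ(D_0,D_1)$ is thus multiplication by $\bZ(0,-1)=\kappa$. Since $X\bZ(X,X)\equiv0$, the image of $-\cE(\bZ)$ is $\kappa Y\bZ+\sigma(Y\bZ)$. By Lemma \ref{lemgen}, the case $C=0$ of Theorem \ref{thadd} is the asymptotic duality theorem.

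\subsection{The harmonic product}
The addition relations are stable under the harmonic product, and they also imply it.

\begin{proposition}\label{propid}
\begin{enumerate}
\item Each product $\rho_u*z_\bs$ is a linear combination of the $\rho_v$ with $\ell(v)=\ell(u)+w(\bs)$.
\item Let $\mathfrak n$ be a nilpotent ideal of a commutative $\Q$-algebra. If $F\in1+\mathfrak n\otimes\cU Y$ and $\cE(F)=0$, then $\Delta F=F\otimes F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Adjoin an idempotent $\pi_A$ freely to $\cW$, and put $\pi_B=1-\pi_A$. We identify $M$ with the resulting algebra by the bijection of bases
\[
L_0X^{s_1-1}L_1\cdots X^{s_k-1}L_k\longleftrightarrow\pi_{L_0}Y_{s_1}\pi_{L_1}\cdots Y_{s_k}\pi_{L_k},\qquad L_i\in\{A,B\}.
\]
Extend $\Delta$ to a homomorphism $M\to M\otimes\cW$ by $\Delta\pi_A=\pi_A\otimes1$. Call a linear map $T$ \emph{colinear} if $\Delta T=(T\otimes1)\Delta$.

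The map $\iota:G\mapsto(A+B)G(X,A+B)$ is the inclusion of $\cW$ in $M$. For $L\in\{A,B\}$, the map $\iota_L:G\mapsto L\,G(X,L)$ is multiplicative and sends $Y_n$ to $\pi_LY_n\pi_L$ for $n\geq0$. So these three maps are colinear.

Put $\mu=\pi_AY_1\pi_B$ and $\mu'=\pi_BY_1\pi_A$. Then $\Delta\mu=\mu\otimes1$ and $\Delta\mu'=\mu'\otimes1$. The operator $D_1$ is the derivation of $M$ with $Y_n\mapsto0$ and $\pi_A\mapsto\mu-\mu'$, so it is colinear. From $D_0A=XA-AX+AB-BA$ we read off
\[
D_0m=D'm+(\pi_A-\mu')m+m\mu,
\]
where $D'$ is the derivation with $D'\pi_A=0$ and $D'Y_n=[Y_{n+1},\pi_A]+\mu Y_n-Y_n\mu'$. The last formula is also valid for $n=0$, where both sides vanish. Hence $\Delta D'Y_n=\sum_{i+j=n}D'Y_i\otimes Y_j$, and $D_0$ is colinear.

It follows that $E_F=\iota-\iota_A-F(D_0,D_1)\iota_B$ is colinear for every $F$. Note that $\cE(F)=E_F(F)$. For $F=\bZ$ we obtain $\Delta\cE(\bZ)=\cE(\bZ)\otimes\bZ$, and the coefficient of $u\otimes Y_\bs$ gives (1).

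For (2), let $\bs\neq\varnothing$. The coefficient of $B\,Y_\bs(X,A)$ in $E_1(G)$ is that of $Y_\bs$ in $G$. So $E_1$ has a left inverse on elements without constant term. As $\mathfrak n$ is nilpotent, $E_F$ is injective on such elements. The tensor $\Delta F-F\otimes F$ has no constant term in its first factor and is killed by $E_F\otimes1$, so it is zero.
\end{proof}

\section{Generation of the space of motivic relations}\label{seccomp}
We first show that $\zm$ factors through $\hh/J$. We then compare this quotient with $\hat\cO$ by computing tangent spaces.

\subsection{The addition relations are motivic}
The multiplicativity in the next statement is known \cite{Jar14}, but it comes out of the same argument.

\begin{proposition}\label{propmot}
The map $\zm$ is a ring homomorphism, and it vanishes on $J$.
\end{proposition}
\begin{proof}
Extend scalars to $R=\cO/\cO_{\geq n}$, so that $\Phi$ is a polynomial. Let $F$ be the image of $\bZ$ under $\zm$, so $YF\equiv\gamma$. Its constant term is $1$, since $\Phi(-X,0)=1$. By Proposition \ref{propid}(2), it suffices to prove that $\cE(F)=0$.

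Conjugate $C$ by the two sides of \eqref{G3}. The first factor on the left commutes with $C$, and we get
\[
\Phi(\ad t_{12},\ad t_{23})\,\gamma(X,C)=\Phi(-X,B+C)^{-1}\,\gamma(B+C,C)\,\Phi(-X,B+C).
\]
Replace the indices $(1,2,3)$ by $(3,1,2)$ and by $(3,2,1)$, and add the results. Equation \eqref{G2} says that $\gamma(A+B,A)+\gamma(A+B,B)=A+B$. Put $\Phi_1=\Phi(-X,Y)$ and $\Phi_2=\Phi(X-Y,Y)$. Since $\ad X$ commutes with $D_0$ and $D_1$, \eqref{eqt} gives
\begin{equation}\label{eqsum}
\gamma(X,A+B)=\Phi_1(D_0,D_1)\,\gamma(X,B)+\Phi_2(D_0,D_1)\,\gamma(X,A).
\end{equation}

Make $M$ a $\cU$-module by $G\cdot m=G(D_0,D_1)m$. Let $\alpha,\beta\in M$ be the classes of $\gamma(X,A)$ and $\gamma(X,B)$. The derivations $\ad t_{13}$, $\ad t_{23}$, $\ad t_{12}$ kill $B$, $A$, $A+B$ respectively, so
\[
X\cdot\beta=0,\qquad(X-Y-1)\cdot\alpha=0,\qquad Y\cdot(\Phi_1\cdot\beta+\Phi_2\cdot\alpha)=0.
\]
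Equations \eqref{G1} and \eqref{G2}, with $e_1=Y$, give
\begin{equation}\label{eqconj}
X-\gamma=\Phi_1^{-1}\Phi_2\,(X-Y)\,\Phi_2^{-1}\Phi_1.
\end{equation}
So the element $a=\Phi_1^{-1}\Phi_2\cdot\alpha$ satisfies $\gamma\cdot a=(X-1)\cdot a=-\gamma\cdot\beta$.

We pass to the universal module with these relations. The elements $X$ and $\gamma$ freely generate $\cU$ over $R$, because $\gamma$ agrees with $Y$ modulo a nilpotent ideal. So we may define a module $N=Ra_0\oplus\cU/\cU X$ by
\[
\gamma a_0=(X-1)a_0=-\gamma\beta_0,
\]
where $\beta_0$ is the class of $1$. It maps to $M$ by $a_0\mapsto a$, $\beta_0\mapsto\beta$. Put $\alpha_0=\Phi_2^{-1}\Phi_1a_0$, so that $(X-Y-1)\alpha_0=0$ by \eqref{eqconj}. The elements $\Phi_i$ act trivially on the rank one module $N/\cU\beta_0$. Hence $\alpha_0-a_0\in\cU\beta_0$, and there is $G\in\cW$ with
\begin{equation}\label{equniv}
\Phi_1(a_0+\beta_0)-\alpha_0=G\beta_0.
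\end{equation}
Apply $Y$ and use $Y\Phi_1=\Phi_1\gamma$:
\[
YG\beta_0=-Y\alpha_0=(1-X)\alpha_0=\gamma\beta_0+(1-X)(\alpha_0-a_0).
\]
Thus $YG\equiv\gamma$, so $G=F$. By \eqref{eqsum}, the image of \eqref{equniv} in $M$ is the equation $\cE(F)=0$.
\end{proof}

\subsection{Cyclic words}
Let $E$ be a finite-dimensional space of letters. We write $\tr$ for the projection of its tensor algebra onto the quotient by the span of the commutators, and call elements of the quotient \emph{cyclic words}. For $\xi\in E^*$, let $l_\xi$ and $r_\xi$ be the operators that contract $\xi$ with the first and last letter of a word, and put
\[
\nabla_\xi\tr(a_1\cdots a_m)=\sum_i\xi(a_i)\,a_{i+1}\cdots a_ma_1\cdots a_{i-1}.
\]
Sending $\tr(a_1\cdots a_m)$ to the sum of its $m$ rotations identifies cyclic words $K$ of degree $m\geq1$ with rotation-invariant tensors, and then $\nabla_\xi K=l_\xi K=r_\xi K$. In particular $\sum_i[a_i,\nabla_{\xi_i}K]=0$ if $a_i$, $\xi_i$ are dual bases. Define
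\[
\Omega_{\xi,\eta}K:=(l_\xi r_\eta-l_\eta r_\xi)K=(r_\eta-l_\eta)\nabla_\xi K=r_\eta\nabla_\xi K-r_\xi\nabla_\eta K.
\]
For the letters $X,Y$ we have $\Omega_{x+y,y}=\Omega_{x,y}$, and so in degrees at least $3$
\begin{equation}\label{eqOm}
[Y,\nabla_{x+y}K]\equiv_0Y\,(\Omega_{x,y}K)\,Y.
\end{equation}

A \emph{tree} is a linear combination of elements $\tr(PQ)$ with $P,Q$ Lie polynomials. By the identity $\tr(P[Q,R])=\tr([P,Q]R)$, the derivatives $\nabla_\xi K$ of a tree are Lie polynomials. We will also use the fact that a generator of a free Lie algebra commutes only with its own multiples.

\begin{lemma}\label{lemsym}
Let $K$ be a cyclic word of degree at least $3$ that vanishes when the letters commute, for instance a tree. If $\Omega_{\xi,\eta}K=0$ for all $\xi,\eta$, then $K=0$.
\end{lemma}
\begin{proof}
The tensor $K$ is invariant under rotation and under exchange of the first and last positions. These generate the symmetric group, and symmetric tensors inject into the symmetric algebra.
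\end{proof}

\subsection{The linearized addition formula}
For $\psi\in\grt_n$, define $f_\psi\in\cW$ by
\[
Yf_\psi\equiv_0[Y,\psi(-X,Y)].
\]

\begin{proposition}\label{proptan}
The map $\psi\mapsto f_\psi$ is injective on $\grt_n$. Its image contains every primitive $f\in\cW$ of degree $n$ such that
\begin{equation}\label{eqlin}
(A+B)f(X,A+B)-Af(X,A)-Bf(X,B)\equiv_0f(D_0,D_1)B.
\end{equation}
Each such $f$ equals $(\Omega_{x,y}K)Y$ for a tree $K$.
\end{proposition}
\begin{proof}
Put $(e_1,e_2,e_3)=(-X,Y,X-Y)$. The group $S_3$ acts on $\cU$ by permuting these letters. For $\psi\in\grt_n$, the linearization of \eqref{G2} says that $K=e_2\psi(e_1,e_2)+e_3\psi(e_1,e_3)$ is rotation-invariant. It is a tree with $\nabla_{x+y}K=\psi(-X,Y)$. Injectivity now follows from \eqref{eqOm} and Lemma \ref{lemsym}.

Let $f=gY$ be primitive and satisfy \eqref{eqlin}. We construct $\psi$ in five steps. For a polynomial $h$, we write $h(\ad)$ for the operator obtained by replacing each letter by its adjoint action.

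\emph{Step 1: symmetries of $g$.} Setting $C=0$ in \eqref{eqlin}, as in Sec.~\ref{ssdual}, gives $g(X,X-Y)=-g$. In particular we may assume $n\geq2$.

Let $\tilde g$ be the image of $g$ under the anti-automorphism $X\mapsto X-Y$, $Y\mapsto-Y$. The inverse of $\sum_{m\geq0}Y_mt^m$ is $1-t(1-t(X-Y))^{-1}Y$, so the antipode of $\cW$ sends $gY$ to $-\tilde gY$. Since $f$ is primitive, $\tilde g=g$.

Now take the terms of \eqref{eqlin} of degree one in $A$. We have $D_1B=[B,A]$. On elements of degree one in $A$, and modulo higher degrees, $D_0$ and $D_1$ act by the substitutions $A\mapsto[X-B,A]$ and $A\mapsto[-B,A]$. These compose in reverse order, so the right side of \eqref{eqlin} contributes $[B,\tilde g(\ad X,\ad B)A]$. Renaming $B$ as $Y$, we obtain
\[
AgY+Y(d_y^Ag)Y+YgA\equiv_0[Y,g(\ad)A].
\]
Here $d_\xi^A$ is the derivation sending each letter $a$ to $\xi(a)A$, and $x,y$ are extended by zero to the auxiliary letters.

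Let $g^\dagger$ be the image of $g$ under the anti-automorphism $X\mapsto-X$, $Y\mapsto-Y$. The words beginning with $A$ give $g^\dagger=-g$. Together with $\tilde g=g$, this yields $g(Y-X,Y)=-g$. So $S_3$ acts on $g$ by the sign character. The words beginning and ending with $Y$ give
\begin{equation}\label{eqclosed}
d_\xi^Ag=(r_\xi-l_\xi)\big(g(\ad)A\big)
\end{equation}
for $\xi=y$. This equation is linear in $\xi$, and the $S_3$-orbit of $y$ spans $\Q x+\Q y$. Hence it holds for $\xi=x$ as well.

\emph{Step 2: $g=\Omega_{x,y}K$ for an $S_3$-invariant tree $K$.} By a \emph{$k$-form} we mean a tree in $X,Y,A_1,\ldots,A_k$ that is multilinear and alternating in the $A_i$. Put
\[
(d_\xi\omega)(A_0,\ldots,A_k)=\sum_i(-1)^id_\xi^{A_i}\,\omega(A_0,\ldots,\widehat{A_i},\ldots,A_k).
\]
The operators $d_x,d_y$ anticommute and have square zero. Let $i_X$ substitute $X$ for the first argument. On $k$-forms of degree $j$ in $X$ we have $d_xi_X+i_Xd_x=j+k$. So for $k\geq1$ a $d_x$-closed $k$-form is $d_x$-exact, and the same holds for $d_y$.

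Since $g^\dagger=-g$, the tree $\omega=\tr(A_1\,g(\ad)A_2)$ is a $2$-form. Any tree that is linear in $A_1$ and in $A_2$ can be written as $\tr(A_1\,h(\ad)A_2)$. The polynomial $h$ is read off from the words $\tr(A_1hA_2)$ in which $A_1$ directly follows $A_2$. For the tree $(d_\xi\omega)(A_1,A_2,A)$ we find
\[
h=l_\xi\big(g(\ad)A\big)-r_\xi\big(g(\ad)A\big)+d_\xi^Ag,
\]
which vanishes by \eqref{eqclosed}. So $d_x\omega=d_y\omega=0$.

Every $2$-form $\omega$ killed by $d_x$ and $d_y$ equals $d_xd_yK$ for some tree $K$. To see this, take $\omega$ homogeneous in $Y$ and use induction on its degree in $Y$. Write $\omega=d_x\eta$, with $\eta$ of the same degree in $Y$. The form $d_y\eta$ is killed by both operators, and it is zero or has smaller degree in $Y$. So $d_y\eta=d_xd_yK'$. Then $\eta+d_xK'$ is $d_y$-closed, hence equal to some $d_yK$, and $\omega=d_xd_yK$.

Reading off $h$ from this equation gives $g=\Omega_{x,y}K$, with $K$ of degree $n+1$. The operator $\Omega_{x,y}$ commutes with linear substitutions up to their determinant, which on $S_3$ is the sign. So we may replace $K$ by its average over $S_3$.

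\emph{Step 3: the element $\psi$.} Given letters $a_1,\ldots,a_m$ whose only relation is $\sum a_i=0$, let $\xi_{ij}$ take the value $1$ on $a_i$, $-1$ on $a_j$, and $0$ on the others. Write $\nabla_{ij}$ for $\nabla_{\xi_{ij}}$. We apply this first to $e_1,e_2,e_3$. Since $K$ is invariant, there is a Lie polynomial $\psi$ with $\psi(e_i,e_j)=\nabla_{ji}K$ for all $i\neq j$. It satisfies the linearizations of \eqref{G1} and \eqref{G2}, because $\xi_{12}+\xi_{21}=\xi_{13}+\xi_{32}+\xi_{21}=0$ and $[e_2,\nabla_{21}K]+[e_3,\nabla_{31}K]=0$. Put
\[
\psi_1=\psi(-X,Y)=\nabla_{x+y}K,\qquad\psi_2=\psi(X-Y,Y)=\nabla_yK,\qquad\Psi=[Y,\psi_1].
\]
Then $\Psi(X,X-Y)=-\Psi$, and $\Psi\equiv_0Yf$ by \eqref{eqOm}. It remains to prove the linearized pentagon equation.

We have $D_0B=0$ and $D_0A\equiv_0D_1A=-D_1B$. Since $r_y\psi_1-r_{x+y}\psi_2=g$, it follows that $\psi_1(D_0,D_1)B+\psi_2(D_0,D_1)A\equiv_0f(D_0,D_1)B$. Write $\tau_{ij}=\ad t_{ij}$ for $i,j\leq3$. Then \eqref{eqlin} becomes
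\begin{equation}\label{eqlin2}
\Psi(X,A+B)-\Psi(X,A)-\Psi(X,B)-\psi(\tau_{13},\tau_{12})B-\psi(\tau_{23},\tau_{12})A\equiv_00.
\end{equation}

\emph{Step 4: a tree in four letters.} From now on take $(a_1,a_2,a_3,a_4)=(A,B,C,-X)$. A tree $L$ defines a derivation $\delta_L:a_i\mapsto[a_i,\nabla_{i4}L]$ $(i\leq3)$, which kills $X$. Conversely, suppose a derivation kills $X$ and has the form $a_i\mapsto[a_i,P_i]$ $(i\leq3)$, with $P_i$ Lie polynomials. Then it equals $\delta_L$ for the tree $L=\sum a_iP_i=\sum P_ia_i$. Derivations of this form are closed under brackets and include the $\tau_{ij}$. So $\psi(\tau_{13},\tau_{12})=\delta_T$ for a tree $T$ of degree $n+1$.

Let $K\langle a,b\rangle$ be the image of $K$ under $e_1\mapsto a$, $e_2\mapsto b$. It is symmetric in $a$ and $b$. For $\{i,j,k\}=\{1,2,3\}$ put $K_{ij}=K\langle a_i,a_j\rangle+K\langle a_k,a_4\rangle$. By the chain rule,
\begin{equation}\label{eqK}
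\delta_{K_{ij}}a_k=\Psi(X,a_k),\qquad\delta_{K_{ij}}a_i=\big[a_i,\ \psi(-a_i-a_j,a_i)+\psi(-X,a_i+a_j)\big].
\end{equation}
Put $Q=K_{12}-K_{13}-T$, and let $Q'$ be its image under $A\leftrightarrow B$. Since $\delta_{K_{12}}(A+B)=-\Psi(X,C)=\Psi(X,A+B)$, equation \eqref{eqlin2} reads
\[
[B,\nabla_{24}Q]+[A,\nabla_{14}Q']\equiv_00.
\]
Expand in the letters $X,A,B$, and keep the words that begin and end with $B$. The second term has none. The covector dual to $B$ in this basis is $\xi_{23}$, so we get $\Omega_{\xi_{24},\xi_{23}}Q=0$. In other words,
\begin{equation}\label{eqQ}
\Omega_{\xi,\eta}Q=0\quad\text{whenever}\quad\xi(a_1)=\eta(a_1)=0.
\end{equation}

\emph{Step 5: the pentagon.} We claim that $Q$ is fixed by each double transposition $s$ of $a_1,\ldots,a_4$. This is clear for $K_{12}$ and $K_{13}$. For all $i\neq j$ in $\{1,2,3,4\}$, let $\tau_{ij}$ be the derivation $a_i\mapsto[a_i,a_j]$, $a_j\mapsto[a_j,a_i]$ that kills the other two letters. This agrees with the earlier notation. We have $\tau_{34}-\tau_{12}=\ad(a_1+a_2)$ and $\tau_{24}-\tau_{13}=\ad(a_1+a_3)$. So conjugation by $s$ fixes $\tau_{12}$, $\tau_{13}$, and hence $\delta_T$, modulo inner derivations of the free Lie algebra. Also $s\delta_Ts^{-1}-\delta_{sT}$ is inner, since $\xi_{i,s(4)}-\xi_{i4}$ does not depend on $i$ (put $\xi_{ii}=0$). Thus $\delta_{sT-T}=\ad P$ for a Lie polynomial $P$ of degree $n\geq2$. This derivation kills $X$, so $P=0$. Then $\nabla_{i4}(sT-T)$ commutes with $a_i$, so it vanishes for each $i$, and $sT=T$.

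By the claim, \eqref{eqQ} also holds with $a_2$ or $a_3$ in place of $a_1$. Any two members of the basis dual to $a_1,a_2,a_3$ vanish on a common $a_i$. So $\Omega_{\xi,\eta}Q=0$ for all $\xi,\eta$, and $Q=0$ by Lemma \ref{lemsym}.

After a cyclic permutation of $1,2,3$, this says $\psi(\tau_{12},\tau_{23})=\delta_{K_{23}}-\delta_{K_{12}}$. Apply both sides to $C$ and use \eqref{eqK}. We find that $C$ commutes with
\[
\psi(t_{12},t_{23}+t_{24})+\psi(-X,C)-\psi(-B-C,C)-\psi(-X,B+C)-\psi(t_{12},t_{23}).
\]
This element has degree $n\geq2$ and lies in the free Lie algebra on $A,B,C$, since that is an ideal of $\mathfrak t_4$. So it is zero. Hence $\psi\in\grt_n$ and $f=f_\psi$.
\end{proof}

\subsection{Completeness}
We can now prove the main result. Its surjectivity statement is a form of Yasuda's theorem \cite{Yas16} (see also \cite{Ros19,Sek26b}). What is new is the description of the kernel.

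\begin{theorem}[Completeness]\label{thcomp}
The space $J$ is a closed ideal, and $\zm$ induces an isomorphism $\hh/J\cong\hat\cO$. Thus $J$ is the set of all motivic asymptotic relations. Moreover, $\alpha\in\hh$ is a motivic weighted congruence modulo $p^n$ if and only if it agrees modulo $\I_n$ with a linear combination of the $\rho_u$ with $\ell(u)\leq n$.
\end{theorem}
\begin{proof}
Let $\bar\rho_u$ be the part of $\rho_u$ of weight $\ell(u)-1$. These are the coefficients of $\cE(\bZ)$ when $\equiv$ is replaced by $\equiv_0$, and they vanish for $\ell(u)=1$. By Proposition \ref{propid}(1) they span a graded ideal $\bar J$ of $\h$. The map $\zm$ does not lower weights. By Proposition \ref{propmot}, its leading part is a homomorphism of connected graded algebras
\[
\bar\zeta:\h/\bar J\longrightarrow\cO.
\]
In degree $n\geq1$, the dual of the space of indecomposables of $\h/\bar J$ consists of the primitive $f\in\cW$ satisfying \eqref{eqlin}. For $\cO$ the corresponding dual is $\grt_n$, and the transpose of $\bar\zeta$ is $\psi\mapsto f_\psi$. So by Proposition \ref{proptan}, $\bar\zeta$ is bijective on indecomposables. It therefore carries a minimal set of homogeneous generators to a minimal set of generators of the polynomial algebra $\cO$. Hence $\bar\zeta$ is an isomorphism, and $\zm$ is surjective by successive approximation.

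Suppose $\alpha\in\I_m$ and $\zm(\alpha)$ has no term of weight $m$. Then the weight $m$ part of $\alpha$ lies in $\bar J$. Subtracting a combination of the $\rho_u$ with $\ell(u)=m+1$ moves $\alpha$ into $\I_{m+1}$ without changing $\zm(\alpha)$. Repeating this for $m=0,1,2,\ldots$ proves the last statement, and shows that $\ker(\zm)=J$.
\end{proof}

Since $\gamma$ is a Lie series with linear term $Y$, we have $\theta\gamma=-\gamma$. So the reversal relations \eqref{eqrev} lie in $J$. With Sec.~\ref{ssdual}, this gives $J_0\subset J$.

\begin{corollary}\label{cordim}
\begin{enumerate}
\item Every motivic weighted congruence is the truncation of an asymptotic relation that has bounded denominators and converges to $0$ in $\Q_p$ for every prime $p$.
\item The dimension conjecture holds if and only if $\ker(\zt_n)=J+\I_n$ for all $n$. In that case $\ker(\zt)=J$, the sequence $(\rho_u)$ answers Rosen's question, and \textup{(1)} applies to every weighted congruence.
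\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thadd}, a finite combination of the $\rho_u$ has the properties in (1). So (1) follows from Theorem \ref{thcomp}.

The weight $k$ part of $\bar J$ consists of relations among finite multiple zeta values, and has codimension $\dim\cO_k=c_k$. So the dimension conjecture says that it contains all such relations. If this holds, the subtraction procedure in the last proof applies to any $\alpha\in\ker(\zt_n)$ and gives $\alpha\in J+\I_n$. Conversely, a relation of weight $k$ among finite multiple zeta values lies in $\ker(\zt_{k+1})$. If it lies in $J+\I_{k+1}$, then $\bar\zeta$ kills it, so it lies in $\bar J$. Finally $\bigcap_n(J+\I_n)=J$, because $J$ is closed.
\end{proof}

\section{Relations missed by reversal and duality}\label{seclow}
Rosen's computation (\cite{Ros15}, Sec.~5) shows that $\hh/(J_0+\I_7)$ is spanned by $1$, $z_{(2,1)}$, $z_{(4,1)}$ and $z_{(4,1,1)}$. Since $c_0+\ldots+c_6=4$, we have $J_0+\I_7=J+\I_7$. We show that this equality fails for every higher power of $p$. The method is to construct functionals that vanish on $J_0$ but not on $J$.

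\subsection{Functionals that vanish on $J_0$}
Let $\mathfrak p$ be the space of primitive elements in the commutator ideal of $\cW$. Call a cyclic word $K$ in $X,Y$ \emph{admissible} if it is fixed by $\sigma$ and $\theta$ and is a linear combination of elements $\tr(PP')$ with $P,P'\in\mathfrak p$. Define $f_K\in\cW$ by $Yf_K\equiv[Y,\nabla_{x+y}K]$.

\begin{lemma}\label{lemadm}
If $K$ is admissible, then $f_K$ is primitive and vanishes on $J_0$.
\end{lemma}
\begin{proof}
Regard $K$ as a cyclic word in the letters $Y_m$, and let $\partial_mK\in\cW$ be its derivative with respect to $Y_m$. Then $\nabla_{x+y}K=\sum_m\sum_{0\leq i<m}Y_{m-1-i}(\partial_mK)X^i$. Using $\sum_m[Y_m,\partial_mK]=0$, we get
\begin{equation}\label{eqfK}
f_K=\sum_{m\geq1}Y_{m-1}\,\partial_mK-\sum_{k\geq1}\sum_{m\geq k}(\partial_mK)\,Y_{m-k}.
\end{equation}
Adjoin a primitive letter $T$ freely to $\cW$. For $k\geq1$, let $d$ be the derivation with $dT=0$ and $dY_m=Y_{m-k}T$, where $Y_j=0$ for $j<0$. It is a coderivation, so it sends a primitive element of $\cW$ to a primitive element of degree one in $T$. By the Milnor--Moore theorem, the latter is a sum of brackets $[P_1,[\ldots,[P_r,T]]]$ with $P_i\in\cW$ primitive. Hence $dK=\tr(TG)$ with $G$ primitive, and direct calculation gives $G=\sum_m(\partial_mK)Y_{m-k}$. The derivation $Y_m\mapsto TY_{m-1}$ treats the first sum in \eqref{eqfK} in the same way. So $f_K$ is primitive.

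It follows that $\bZ\mapsto1+\epsilon f_K$ defines a continuous homomorphism $\hh\to\Q[\epsilon]/(\epsilon^2)$. It sends $\kappa$ to $1$, because each $\partial_mK$ lies in the commutator ideal. Put $\Psi=[Y,\nabla_{x+y}K]$. By the chain rule and the invariance of $K$, we have $\theta\Psi=-\Psi$ and $\sigma\Psi=[X-Y,\nabla_xK]=-\Psi$. By Lemma \ref{lemgen}, the homomorphism kills $J_0$.
\end{proof}

\subsection{An example in weight 7}
Put
\[
P_1=[Y_1,Y_2],\quad P_2=[Y_1,Y_3],\quad P_3=[Y_2,Y_3]+[Y_1,Y_4],\qquad K_0=\tr(P_2^2-P_1P_3).
\]
We check that $K_0$ is admissible. The reduced coproducts of $P_1,P_2,P_3$ are obtained by adding to each of $0$, $P_1\otimes Y_1$ and $2P_2\otimes Y_1+P_1\otimes Y_1^2$ its image under exchange of the factors. So $P_1$, $P_2'=P_2-Y_1P_1$ and $P_3'=P_3-2Y_1P_2'-Y_1^2P_1$ lie in $\mathfrak p$, and
\[
K_0=\tr\big((P_2')^2-P_1P_3'+2P_2'[Y_1,P_1]+\tfrac12[Y_1,P_1]^2\big).
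\]
Next let $\Gamma=[X,Y]$ and $\Gamma'=[[X,\Gamma],[Y,\Gamma]]$. Writing $(abcd)$ for $\tr(Y_aY_bY_cY_d)$, we expand
\begin{align*}
K_0={}&2(1313)-2(1133)+2(1232)-(1223)-(1322)\\
&-2(1214)+(1124)+(1142),\\
\tr(\Gamma^4)={}&2(2222)+2(1313)+4(1232)-4(1223)-4(1322),\\
\tr(\Gamma\Gamma')={}&-8(2222)-2(1313)-6(1133)-10(1232)+13(1223)+13(1322)\\
&-6(1214)+3(1124)+3(1142).
\end{align*}
Therefore
\begin{equation}\label{eqK0}
3K_0=4\tr(\Gamma^4)+\tr(\Gamma\Gamma').
\end{equation}
Both $\sigma$ and $\theta$ change the signs of $\Gamma$ and $\Gamma'$, so they fix $K_0$.

By \eqref{eqfK}, the functional $f_{K_0}$ has top weight $7$, and its part of that weight is $\sum_m[Y_{m-1},\partial_mK_0]$. Here $Y_4Y_1^3$ has coefficient $-1$, and $Y_6Y_1$ has coefficient $0$. So $z_{(4,1,1,1)}-c\,z_{(6,1)}$ does not lie in $J_0+\I_8$ for any $c$. In particular the known congruence
\[
16\,H_{p-1}(4,1,1,1)\equiv27\,H_{p-1}(6,1)\pmod p
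\]
(see \cite{HHT14}) cannot be derived from the asymptotic reversal and duality theorems and the harmonic product.

\subsection{The number of missing generators}
\begin{theorem}\label{thgap}
Let $n\geq8$, and suppose the ideal $J+\I_n$ is generated by $J_0+\I_n$ and $r$ further elements. Then
\[
r\ \geq\ 1+\sum_{3<k\leq n-8}\dim\grt_k.
\]
The right side grows exponentially with $n$. In particular, $J$ is not generated as a closed ideal by $J_0$ and finitely many further elements.
\end{theorem}
\begin{proof}
For $\psi\in\grt_k$, let $\delta_\psi$ be the derivation $X\mapsto0$, $Y\mapsto[Y,\psi(-X,Y)]$. It commutes with $\sigma$ and $\theta$. The derivation $\delta_\psi+\ad\psi(-X,Y)$ kills $Y$, so it preserves $\cW$. We use the theorem that its restriction to $\cW$ is the sum of an inner derivation and a coderivation for $\Delta$. This is Furusho's embedding of $\mathrm{GRT}_1$ in Racinet's double shuffle group \cite{Fur11,Rac02}, combined with the fact that the latter stabilizes the harmonic coproduct (see \cite{EF22}). Inner derivations act trivially on cyclic words, so $\delta_\psi K_0$ is admissible.

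We claim that $K_0$ is not a tree, and that $\delta_\psi K_0$ is not a tree if $k>3$ and $\psi\neq0$. The coproduct $a\mapsto a\otimes1+1\otimes a$ on letters descends to cyclic words, and its reduced part vanishes on trees of degree at least $3$. Put $L=\tr(\Gamma^2)$. By \eqref{eqK0}, the reduced coproducts of $K_0$ and $\delta_\psi K_0$ are
\[
8\,L\otimes L\qquad\text{and}\qquad8\,(\delta_\psi L\otimes L+L\otimes\delta_\psi L).
\]
Now $L$ is the tree of a generator of $\grt_3$, and $\delta_\psi L$ is, up to sign, the tree of the bracket of $\psi$ with that generator (\cite{Dri91}, \S6). This bracket is non-zero because the Lie algebra is free. The claim follows.

Consider $K=bK_0+\delta_\psi K_0$, where $b\in\Q$ and $\psi\in\bigoplus_{3<k\leq n-8}\grt_k$ are not both zero. The functional $f_K$ is primitive and vanishes on $J_0+\I_n$. Let $K'$ be the part of $K$ of top degree. By \eqref{eqOm}, the top part of $f_K$ is $(\Omega_{x,y}K')Y$. If $f_K$ vanished on $J$, this top part would vanish on $\bar J$. Proposition \ref{proptan} and Lemma \ref{lemsym} would then show that $K'$ is a tree, contrary to the claim.

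A primitive functional that vanishes on generators of an ideal contained in $\I_1$ vanishes on the ideal. So $f_K$ is non-zero on one of the $r$ further generators. Evaluation on these generators is thus an injective linear map from the space of pairs $(b,\psi)$ to $\Q^r$, which gives the bound. The bound grows exponentially because a free Lie algebra on two generators does.
\end{proof}

\end{document}
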